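# One extra colour: a short proof of the Hurewicz theorem for asymptotic and Assouad–Nagata dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodskiy, Dydak, Levin and Mitra proved that $\operatorname{asdim}X\le\operatorname{asdim}f+\operatorname{asdim}Y$ for every large scale uniform map $f\colon X\to Y$ of metric spaces, together with the analogues for Assouad–Nagata dimension. We give a short, self-contained proof of these results. It takes a single cover of $Y$ and applies one recolouring rule $\operatorname{asdim}Y+1$ times. It needs no Ostrand theorem, Kolmogorov trick, two-parameter components or nerves.

## 1. The theorem

A family of subsets of a metric space is *$s$-disjoint* if points in different members are more than $s$ apart. A function $D_Y\colon(0,\infty)\to(0,\infty)$ is an *$n$-dimensional control function* for $Y$ if, for every $s>0$, the space $Y$ is covered by $n+1$ families, each $s$-disjoint, of sets of diameter at most $D_Y(s)$.

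The least $n$ for which such a function exists is $\operatorname{asdim}Y$. Requiring $D_Y(s)=Cs$ defines $\dim_{AN}Y$, and requiring $D_Y(s)=Cs+C'$ defines $\operatorname{asdim}_{AN}Y$. Writing "at least $s$" for "more than $s$", as in [4], gives the same dimensions.

An *$r$-chain* is a finite sequence of points in which consecutive terms are at most $r$ apart. An *$(r,D)$-colouring* of a set $A$ is a colouring of its points in which every monochromatic $r$-chain in $A$ has diameter at most $D$. Colours may be unused.

A set is covered by $k$ families, each $r$-disjoint, of sets of diameter at most $D$ if and only if it has an $(r,D)$-colouring with $k$ colours. In one direction, colour each point by the first family that covers it. In the other, split each colour class into its $r$-chain components.

A map $f\colon X\to Y$ is *large scale uniform* if there is a function $\rho\colon(0,\infty)\to(0,\infty)$ such that
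$$d(x,x')\le t\ \Longrightarrow\ d(f(x),f(x'))\le\rho(t).$$
It is *asymptotically Lipschitz* if $\rho$ can be taken affine. Following [4], put
$$\operatorname{asdim}f=\sup\{\operatorname{asdim}A: A\subseteq X,\ \operatorname{asdim}f(A)=0\}.$$

An *$m$-dimensional control function* for $f$ is a function $D_f$ with the following property. For all $s,R>0$, every $A\subseteq X$ with $\operatorname{diam}f(A)\le R$ has an $(s,D_f(s,R))$-colouring with $m+1$ colours. The least $m$ for which one can take $D_f(s,R)=as+bR$ is $\dim_{AN}f$. Allowing an additive constant defines $\operatorname{asdim}_{AN}f$.

**Theorem** (Brodskiy–Dydak–Levin–Mitra [4]). *Let $f\colon X\to Y$ be a map of arbitrary metric spaces.*

1. *If $f$ is large scale uniform, then $\operatorname{asdim}X\le\operatorname{asdim}f+\operatorname{asdim}Y$.*
2. *If $f$ is Lipschitz, then $\dim_{AN}X\le\dim_{AN}f+\dim_{AN}Y$.*
3. *If $f$ is asymptotically Lipschitz, then $\operatorname{asdim}_{AN}X\le\operatorname{asdim}_{AN}f+\operatorname{asdim}_{AN}Y$.*

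These are Theorems 4.11, 7.2 and 8.2 of [4]. We use the numbering of the May 2006 arXiv version throughout.

## 2. Previous proofs, and what is new

Bell and Dranishnikov [2] proved (1) for Lipschitz maps from geodesic spaces, using nerves and iterated mapping cylinders.

The simplest general proof I know of is that of [4], which the survey [3] presents in place of the earlier one. It has three main parts:

- Ostrand-type theorems for spaces and for maps, which produce covers containing every point several times [4, 2.4 and 4.7].
- A calculus of components with two parameters, one measured in $X$ and one in $Y$ [4, 3.3–3.6 and 4.8].
- A construction along two interlocking sequences of scales, which intersects the multiple covers and uses Kolmogorov's pigeonhole trick to show that the intersections still cover $X$ [4, 4.9].

Later work applies this theorem [5] or adapts its method [7]. For real-valued $f$ there is a direct argument of Jørgensen and Lang [6], adapted in 2026 by Papasoglu and Swenson [8, Theorem 4.2]. Even that special case uses an Ostrand-type double cover and the pigeonhole trick.

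**The new contribution is Lemma 1 below, which replaces all three parts.** It shows that a well-separated family of uniformly $m$-dimensional sets can be added to an already coloured set at the cost of one colour. Its statement mentions neither $f$ nor $Y$. Starting with $m$ colours and adding $n+1$ families gives the required $m+n+1$ colours. The proof uses $Y$ at only one scale, which also yields an inequality not contained in [4] (Corollary 4).

Three ingredients have precedents.

- Interrupting different colours at different distances appears in [6, 8], where the double cover makes up for the gaps. Our observation is that *all the gaps can be filled with a single new colour*, so multiple covers are unnecessary.
- The closing estimate of Lemma 1 is the usual one from the finite union theorem [1], [4, 3.5].
- Lemma 2, which unpacks the definition of $\operatorname{asdim}f$, is [4, 4.5].

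Everything is proved below, and no cited result is assumed.

## 3. One extra colour

**Lemma 1.** *Let $k\ge m\ge0$ be integers, $r>0$ and $D,E\ge0$. In a metric space $X$, suppose that*

- *the set $Z$ has an $(r,D)$-colouring with $k$ colours;*
- *the set $W$ is the union of a $(4m+3)r$-disjoint family $\mathcal W$, each member of which has a $(D+2r,E)$-colouring with $m+1$ colours.*

*Then $Z\cup W$ has an $(r,\,E+2D+2r)$-colouring with $k+1$ colours.*

*Proof.* We may assume that $W\ne\emptyset$ and, by shrinking $Z$, that $Z\cap W=\emptyset$. Use the colours $1,\dots,k$ on $Z$ and the colours $0,\dots,m$ on each member of $\mathcal W$. Call $\lfloor d(x,W)/r\rfloor$ the *level* of $x$. At each step of an $r$-chain the level changes by at most $1$. Make just one change:

> **For $c=1,\dots,m$, give colour $0$ to the points of $Z$ that have colour $c$ and level $2c$.**

This colours $Z\cup W$ with $0,\dots,k$. Let $\gamma$ be an $r$-chain in $Z\cup W$ whose points now all have the same colour $c$.

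(a) *Every run of consecutive terms of $\gamma$ lying in $Z$ has diameter at most $D$.* It suffices to see that the run was monochromatic before the change. This is clear if $c\neq0$. If $c=0$, the levels along the run are even, hence all equal, and the level determines the old colour.

If $\gamma$ misses $W$, we are done by (a). So suppose that it meets $W$. Then $c\le m$.

(b) *The chain $\gamma$ meets only one member of $\mathcal W$.* It visits level $0$. It avoids level $2c$ if $c\ge1$, and level $1$ if $c=0$. Hence it never reaches level $2m+1$. To each term $x$ we can therefore assign a point of $W$ within $(2m+1)r$ of $x$, choosing $x$ itself if $x\in W$. The points assigned to consecutive terms are at most $(4m+3)r$ apart, so all the assigned points lie in one member of $\mathcal W$.

By (a) and (b), the successive visits of $\gamma$ to $W$ form a monochromatic $(D+2r)$-chain in one member of $\mathcal W$. That chain has diameter at most $E$. By (a), every term of $\gamma$ is within $D+r$ of one of these visits. Thus $\operatorname{diam}\gamma\le E+2D+2r$. ∎

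## 4. Proof of the theorem

We may assume that the right-hand side of the inequality in question is finite.

Let $f$ be large scale uniform with function $\rho$. Suppose that $Y$ has an $n$-dimensional control function $D_Y$ and that $f$ has an $m$-dimensional control function $D_f$. Given $r>0$, put
$$R=D_Y\big(\rho((4m+3)r)\big),\qquad D_0=0,\qquad D_{i+1}=D_f(D_i+2r,\,R)+2D_i+2r. \tag{$*$}$$

Cover $Y$ by $n+1$ families, each $\rho((4m+3)r)$-disjoint, of sets of diameter at most $R$. Taking preimages gives $(4m+3)r$-disjoint families $\mathcal W_0,\dots,\mathcal W_n$ that together cover $X$.

Start with the empty set, which has an $(r,D_0)$-colouring with $m$ colours. For $i=0,\dots,n$ in turn, add the family $\mathcal W_i$ by Lemma 1, taking
$$k=m+i,\qquad D=D_i,\qquad E=D_f(D_i+2r,R).$$
The result is an $(r,D_{n+1})$-colouring of $X$ with $m+n+1$ colours. Hence **$r\mapsto D_{n+1}$ is an $(m+n)$-dimensional control function for $X$.**

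If $\rho$, $D_Y$ and $D_f$ are all homogeneous linear, or all affine, then by $(*)$ so is $D_{n+1}$ as a function of $r$. This proves (2) and (3). Part (1) follows once we know that $D_f$ exists, which is the next lemma.

**Lemma 2.** *If $\operatorname{asdim}f\le m$, then $f$ has an $m$-dimensional control function.*

*Proof.* Suppose not. Then there are $s,R>0$ and nonempty sets $A_1,A_2,\dots\subseteq X$ such that $\operatorname{diam}f(A_j)\le R$ and $A_j$ has no $(s,j)$-colouring with $m+1$ colours. These properties survive passing to a subsequence and renumbering. Pick $y_j\in f(A_j)$.

We can arrange that $B=\bigcup_j f(A_j)$ has asymptotic dimension $0$. If $(y_j)$ is bounded, then so is $B$, and there is nothing to do. Otherwise, pass to a subsequence with $d(y_i,y_j)>j+2R$ whenever $i<j$. Then, for every integer $t\ge1$, the sets
$$f(A_1)\cup\dots\cup f(A_t),\quad f(A_{t+1}),\quad f(A_{t+2}),\quad\dots$$
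form a $t$-disjoint, uniformly bounded cover of $B$.

The hypothesis now gives $\operatorname{asdim}\bigcup_jA_j\le m$. So $\bigcup_jA_j$ has an $(s,E)$-colouring with $m+1$ colours, for some $E$. Restricting it to an $A_j$ with $j\ge E$ gives a contradiction. ∎

The theorem is proved.

## 5. Consequences

**An explicit constant.** If $\rho(t)=\lambda t$, $D_Y(s)=Cs$ and $D_f(s,R)=as+bR$, then $(*)$ reads $D_{i+1}=(a+2)D_i+(2a+2)r+bR$. So $X$ has the $(m+n)$-dimensional control function
$$D_X(r)=\big((a+2)^{n+1}-1\big)\Big(2+\frac{(4m+3)\,b\,C\lambda}{a+1}\Big)\,r .$$
The constant grows only linearly in each of $m$, $C$ and $\lambda$.

The second headline result of [4] follows by the same deduction as in [4, 8.4–8.5]. We include it for completeness.

**Corollary 3.** *If $1\to K\to G\xrightarrow{f}H\to1$ is exact and $G$ is finitely generated, then for word metrics $d_G$ and $d_H$,*
$$\operatorname{asdim}_{AN}(G,d_G)\le\operatorname{asdim}_{AN}(K,d_G|_K)+\operatorname{asdim}_{AN}(H,d_H).$$

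*Proof.* Word metrics from finite generating sets are bi-Lipschitz equivalent, so we may take the generators of $H$ to be the images of those of $G$. Then $f$ is $1$-Lipschitz. Let $D_K$ be an affine $m$-dimensional control function for $(K,d_G|_K)$.

Let $A\subseteq G$ be nonempty with $\operatorname{diam}f(A)\le R$. After a left translation we may assume that $1\in A$. For $x\in A$, lift $f(x)$ to an element $w\in G$ of length at most $R$. Then $p(x)=xw^{-1}$ lies in $K$ and is within $R$ of $x$.

Give $x$ the colour of $p(x)$ in an $(s+2R,\,D_K(s+2R))$-colouring of $K$ with $m+1$ colours. Since $p$ takes $s$-chains to $(s+2R)$-chains, the affine function $D_f(s,R)=D_K(s+2R)+2R$ is an $m$-dimensional control function for $f$. Apply part (3) of the theorem. ∎

Finally, the *linearly controlled* asymptotic dimension $\operatorname{l\text{-}asdim}Y$ is the least $n$ for which $Y$ has an $n$-dimensional control function satisfying $D_Y(s)=Cs$ on some unbounded set of scales $s$. The construction in [4, 4.9] uses $Y$ at $n+2$ related scales, which need not all lie in this set. Ours uses only one.

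**Corollary 4.** *If $f\colon X\to Y$ is asymptotically Lipschitz, then*
$$\operatorname{l\text{-}asdim}X\le\operatorname{asdim}_{AN}f+\operatorname{l\text{-}asdim}Y.$$

*Proof.* Assume that the right-hand side is finite. Take $D_f$ affine, $\rho$ affine with positive slope, and $D_Y(s)=Cs$ for all $s$ in an unbounded set $S$. The set of $r\ge1$ with $\rho((4m+3)r)\in S$ is unbounded. On this set, $(*)$ shows that $D_{n+1}$ agrees with a fixed affine function of $r$, so it is at most a constant times $r$. ∎
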